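# Concentration of almost all wavefunctions of a quantum pseudointegrable impact system

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum step oscillator $H_1+tH_2$ is studied for general confining potentials and an arbitrary position of the step. It is proved that, for almost every $t$, the distribution of a typical wavefunction over the classical level sets becomes singular. More precisely, along a sequence $N\to\infty$, a fraction arbitrarily close to one of the first $N$ wavefunctions concentrate on families of level sets of arbitrarily small measure. Concentration was previously established for one third of the wavefunctions, and only for even potentials with the step at the origin. For harmonic potentials, it follows that every subsequence which equidistributes in configuration space has lower density zero. For L-shaped billiards, the same theorem gives concentration of true eigenfunctions in momentum space.

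## 1 Introduction

### 1.1 Classical impact systems and pseudointegrable billiards

A trajectory in a rational polygon takes finitely many directions, so the energy surface splits into invariant surfaces. The billiard is pseudointegrable when their genus exceeds one [1].

The same happens for a separable Hamiltonian whose trajectories reflect from a step with sides parallel to the axes. Both partial energies are conserved, and the level sets that reach the corner are surfaces of genus two [2, 3].

### 1.2 Quantum ergodicity and superscars

Marklof and Rudnick [4] proved that every orthonormal Dirichlet eigenbasis of a rational polygon has a density-one subsequence whose densities converge to normalized area. Hippi and Mikkelsen [5] extended this to off-diagonal matrix elements of position observables.

Less is known in momentum space. The general converse of the quantum ergodicity theorem involves both diagonal and near-diagonal matrix elements (see [5]), so it does not decide how individual eigenfunctions behave. Bogomolny and Schmit [6] predicted that they localize in momentum, forming "superscars". Such localization has been proved for quasimodes of rational polygons [7] and for eigenfunctions of point scatterers [8].

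### 1.3 The quantum step oscillator

Yaniv [9], in work with Rom-Kedar, quantized the step system. When the potentials are even and the corner is at the origin, products of two odd one-dimensional eigenfunctions satisfy the boundary conditions. They make up one third of the spectrum, and each concentrates on one level set.

Shifting the step destroys this construction. On numerical grounds, [9] conjectures that a positive fraction of the wavefunctions still fail to equidistribute and still concentrate on level sets. We prove the first assertion, in upper density and for almost every frequency ratio, with a fraction arbitrarily close to one. We prove the second in the same sense, with a thin family of level sets in place of a single one.

## 2 Main results

For $i=1,2$, let $I_i$ be $\mathbb R$ or a bounded open interval. Let $V_i\ge0$ be smooth on $\overline{I_i}$, with $V_i\to\infty$ at $\pm\infty$ if $I_i=\mathbb R$. Fix any corner $w\in I_1\times I_2$ and put
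$$\Omega=\{q\in I_1\times I_2:\ q_1>w_1\text{ or }q_2>w_2\},\qquad 
a_i(f,g)=\int_\Omega\Big(\tfrac12\partial_if\,\partial_ig+V_i(q_i)fg\Big)dq .$$

Let $H_i$ and $H=H(t)$, $t>0$, be the self-adjoint operators obtained by closing the forms $a_i$ and $a=a_1+ta_2$ from $C_c^\infty(\Omega)$. The operator $H$ has eigenvalues $0<E_1\le E_2\le\dots\to\infty$. Throughout, $\{\Psi_j\}$ is **any real orthonormal eigenbasis**.

The classical level sets of energy $E$ are labelled by the value of $H_1/E\in[0,1]$. This suggests the following definition.

**Definition 2.1.** The *level set distribution* $\mu_j$ is the spectral measure of $H_1/E_j$ in the state $\Psi_j$. A probability measure is *$(\varepsilon,m)$-concentrated* if it gives mass $>1-\varepsilon$ to a union of at most $m$ open intervals of total length $<\varepsilon$. We write $F_N(t;\varepsilon,m)$ for the fraction of $j\le N$ for which $\mu_j$ is $(\varepsilon,m)$-concentrated.

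A measure is singular with respect to Lebesgue measure exactly when, for every $\varepsilon$, it is $(\varepsilon,m)$-concentrated for some $m$. The point of the next theorem is that $m$ does not grow with the energy.

**Theorem 2.2.** *For all potentials and corners as above:*

1. *For every compact $J\subset(0,\infty)$ and $\varepsilon>0$ there is $m$ with the following property. For each $N\ge m$, we have $F_N(t;\varepsilon,m)>1-\varepsilon$ for all $t\in J$ outside a set of measure $<\varepsilon$.*
2. *For almost every $t$ there is a sequence $N_l\to\infty$ such that*
$$\lim_{m\to\infty}\liminf_{l\to\infty}F_{N_l}(t;\varepsilon,m)=1\qquad\text{for every }\varepsilon>0. \tag{1}$$
3. *Equation (1) holds with $N_l=l$ for every $t$ at which the levels do not cluster, in the sense that*
$$\lim_{\delta\to0}\limsup_{N\to\infty}\tfrac1N\#\{j\le N:\ E_{j+1}-E_j\le\delta E_N/N\}=0 . \tag{2}$$

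For harmonic potentials, (2) follows from any limiting spacing law without an atom at zero, such as the semi-Poisson law observed in [9]. Parts 1 and 2 need no spectral hypothesis.

In the harmonic case $I_i=\mathbb R$, $V_i=q_i^2/2$, the frequencies are $1$ and $t$. The model of [9] corresponds to $t=\omega_2$ and $w=(q_1^{wall},\sqrt{\omega_2}\,q_2^{wall})$. Let $\rho_j$ be the law of $y=(q-w)/\sqrt{E_j}$ under $\Psi_j^2\,dq$. Equidistribution in configuration space means convergence of $\rho_j$ to the projected Liouville measure $\rho_*$. This measure is uniform on the ellipse $y_1^2+ty_2^2\le2$ with the negative quadrant removed.

**Theorem 2.3.** *Take harmonic potentials and any $w$. For almost every $t$ and every $\varepsilon>0$, there is a set of indices of upper density $>1-\varepsilon$ on which $\rho_j$ stays outside a weak neighbourhood of $\rho_*$. In particular, every equidistributing subsequence has lower density zero.*

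**Theorem 2.4.** *Stretch any L-shaped Dirichlet billiard vertically by $t^{-1/2}$. For almost every $t$ and every $\varepsilon>0$, there are an integer $M$ and a set of indices of upper density $>1-\varepsilon$ with the following property. Every semiclassical measure along this set gives mass $\ge1-\varepsilon$ to at most $M$ closed arcs of directions, of total length $\le\varepsilon$.*

Both theorems hold with lower density in place of upper density for every $t$ satisfying (2).

The proof has three steps.

- The commutator of $H$ and $H_1$ has rank at most two (Section 3.1).
- For most $t$, the matrix of $H_1/E$ around a random high level has a stationary limit on $\ell^2(\mathbb Z)$ (Sections 3.2 and 3.3).
- A stationary operator with such a commutator has no absolutely continuous spectrum (Appendix).

Varying a parameter to control eigenvalue clusters is an idea of Hassell [10], developed in [11, 12]. The second-order level dynamics goes back to Pechukas [13], and the limit around a random index to Benjamini and Schramm [14]. That resolvents inherit a finite-rank commutator is familiar from integrable kernels [15]. The theorem in the Appendix resembles Kotani's theorem on finitely valued potentials [16], though the proof is different.

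## 3 Results

We write $(f,g)=\int_\Omega fg$, and we let $Q$ be the form domain of $H$. The functions $\Psi_j/\sqrt{E_j}$ are an orthonormal basis of $(Q,a)$, and $0\le a_1\le a$. Hence the real symmetric matrix
$$Y_{jk}=\frac{a_1(\Psi_j,\Psi_k)}{\sqrt{E_jE_k}}$$
satisfies $0\le Y\le1$. Each $\mu_j$ has mean $Y_{jj}\le1$, so these measures lie in a weakly compact set.

### 3.1 The commutator at the corner

**Lemma 3.1.** *The matrix $\big((E_j-E_k)Y_{jk}\big)$ has rank at most two.*

*Proof.* Let $\mathcal C$ consist of the real, smooth, compactly supported functions on $\overline\Omega$ that vanish on $\partial\Omega$ and near every vertex. Their tangential derivatives vanish on the walls. Integration by parts therefore gives, for $f,g\in\mathcal C$,
$$(H_1f,H_2g)=\int_\Omega\Big(\tfrac14\partial_1\partial_2f\,\partial_1\partial_2g+\tfrac12V_2\,\partial_1f\partial_1g+\tfrac12V_1\,\partial_2f\partial_2g+V_1V_2fg\Big).$$
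This form is symmetric and nonnegative. Thus
$$\|H_1f\|\le\|Hf\|,\qquad (Hf,H_1g)=(H_1f,Hg). \tag{3}$$
Both relations extend to the closure $\overline{\mathcal C}$ in the graph norm of $H$.

Let $\mathcal E$ be the real span of the $\Psi_j$. Its elements are smooth up to the boundary away from the vertices. After rescaling $q_2$, we can apply the corner regularity theorem [17, §2.4]. It states that an $H^1$ function $u$ with Dirichlet conditions and $\Delta u\in L^2$ is $H^2$ near a vertex of angle $\pi/2$. Near a vertex of angle $3\pi/2$, it is the sum of an $H^2$ function and $\ell(u)r^{2/3}\sin(2\theta/3)$, where $\ell$ is a linear functional. Our domain has exactly one vertex of the second kind.

Suppose $u\in\mathcal E$ and $\ell(u)=0$. Near each vertex, $\partial_1u\in H^1$ vanishes on the horizontal side and $\partial_2u\in H^1$ vanishes on the vertical side. The Poincaré inequality on circular arcs gives $\nabla u/r\in L^2$, and then $u/r^2\in L^2$.

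Cutting $u$ off at distance $\delta$ from the vertices therefore changes $Hu$ by $o(1)$ in $L^2$ as $\delta\to0$. The same holds for a cutoff at $|q|\sim1/\delta$, since $u,\nabla u,Hu\in L^2$. Hence $u\in\overline{\mathcal C}$.

By (3), the antisymmetric form $a_1(Hu,v)-a_1(u,Hv)$ on $\mathcal E$ vanishes on $\ker\ell\times\ker\ell$. It therefore equals $\ell(u)\ell'(v)-\ell'(u)\ell(v)$ for some functional $\ell'$. Take $u=\Psi_j/\sqrt{E_j}$ and $v=\Psi_k/\sqrt{E_k}$. ∎

**Lemma 3.2.** *For every interval $I$ of length $s$,*
$$\sum_{j:\,E_j\in I}\ \sum_{k:\,|E_k-E_j|\ge2s}Y_{jk}^2\le18 .$$

*Proof.* Let $c$ be the centre of $I$. On the rows with $E_j\in I$ and the columns with $|E_k-c|\ge s$, consider
$$M_{jk}=\frac{E_k-E_j}{E_k-c}Y_{jk}=Y_{jk}-\frac{E_j-c}{E_k-c}Y_{jk}.$$
This matrix has rank at most $2$ and norm at most $3/2$, so $\sum M_{jk}^2\le9/2$. Finally, $|Y_{jk}|\le2|M_{jk}|$. ∎

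### 3.2 Motion of the energy levels

**Lemma 3.3.** *We have $E_{2n}\le136E_n$. Consequently $E_j\ge c_\delta E_N$ for $j\ge\delta N$, with $c_\delta>0$ depending only on $\delta$.*

*Proof.* Let $u,v$ lie in the complex span of $\Psi_1,\dots,\Psi_n$. Put $\tilde v=e^{i\beta q_1}v$ with $\beta=4\sqrt{2E_n}$. One integration by parts gives $|\langle u,\tilde v\rangle|\le\frac12\|u\|\|v\|$, so
$$\|u+\tilde v\|^2\ge\tfrac12(\|u\|^2+\|v\|^2).$$
The energy of $\tilde v$ is at most $(2E_n+\beta^2)\|v\|^2=34E_n\|v\|^2$. So the energy of $u+\tilde v$ is at most $68E_n(\|u\|^2+\|v\|^2)$. Apply the min–max principle to this $2n$-dimensional space. ∎

The operators $H(t)$ form a self-adjoint analytic family of type (B) with compact resolvent. Their eigenvalues and eigenprojections are therefore given by analytic branches [18, Ch. VII]. Call $t$ *regular* if no two non-identical eigenvalue branches meet at $t$. All but countably many $t$ are regular.

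At a regular $t$ no eigenspace splits, so every eigenvector continues analytically. Differentiating the eigenvalue equation shows that $a_2$ is scalar on each eigenspace, and that
$$E_i''=2\sum_{k:\,E_k\ne E_i}\frac{a_2(\Psi_i,\Psi_k)^2}{E_i-E_k}.$$
For $i\neq k$ we have $ta_2(\Psi_i,\Psi_k)=-a_1(\Psi_i,\Psi_k)$. So $Y_{ik}=0$ whenever $i\ne k$ and $E_i=E_k$, and we omit these pairs below. For $S_n=E_1+\dots+E_n$, the terms with both indices at most $n$ cancel, leaving
$$-S_n''=\frac2{t^2}\sum_{i\le n<k}\frac{E_iE_kY_{ik}^2}{E_k-E_i}. \tag{4}$$

Define
$$\Pi_N(t)=-\frac1{N^2E_N(t)}\sum_{n\le2N}S_n''(t)\ \ge0 .$$

**Lemma 3.4.** *For all $N$ and all $t_0>0$, $\int_{t_0}^\infty\Pi_N\,dt\le544/t_0$.*

*Proof.* The sum $S_n(t)$ is the minimum of the trace of $a_1+ta_2$ over $n$-dimensional subspaces of $Q$. It is thus positive, nondecreasing and concave on $(0,\infty)$. Hence
$$\int_{t_0}^\infty(-S_n'')\,dt\le S_n'(t_0+)\le \frac{S_n(t_0)}{t_0}\le\frac{nE_n(t_0)}{t_0}.$$
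Sum over $n\le2N$, and use $E_N(t)\ge E_N(t_0)$ and Lemma 3.3. ∎

### 3.3 The high energy limit

Consider a sequence $(t_l,N_l)$, with an eigenbasis for each $l$, such that $N_l\to\infty$ and $t_l$ stays in a compact subset of $(0,\infty)$. Call it *admissible* if one of the following holds:

- (i) the $t_l$ are regular and $\Pi_{N_l}(t_l)$ is bounded;
- (ii) $t_l=t$ is constant and satisfies (2).

We drop the index $l$, put $x_k=NE_k/E_N$, and draw $j$ uniformly from $\{1,\dots,N\}$.

**Lemma 3.5.** *Along an admissible sequence,*
$$\lim_{K\to\infty}\limsup_l\ \mathbb E\!\!\sum_{|k-j|\ge K}\!\!Y_{jk}^2=0,\qquad 
\lim_{L\to0}\limsup_l\ \mathbb E\!\!\sum_{k\ne j,\ |x_k-x_j|\le L}\!\!Y_{jk}^2=0. \tag{5}$$

*Proof.* Cover $[0,E_N]$ by $\lceil2N/L\rceil$ intervals of length $LE_N/2N$. Lemma 3.2 gives
$$\mathbb E\sum_{|x_k-x_j|\ge L}Y_{jk}^2\le \frac{36}L+\frac{18}N .$$
For both limits it therefore suffices to show that
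$$T(K,L)=\limsup_l\ \mathbb E\sum_{|k-j|\ge K,\ |x_k-x_j|\le L}Y_{jk}^2$$
tends to zero as $L/K\to0$. The inner sum is always at most $1$.

In case (i), equation (4) gives
$$\Pi_N=\frac2{t^2N}\sum_{i<k}\frac{E_iE_k}{E_N^2}\,Y_{ik}^2\,\frac{\#\{n\le2N:\ i\le n<k\}}{x_k-x_i}.$$
Take a pair counted in $T(K,L)$ with $j\ge\delta N$, and let $N$ be large. Both of its energies are at least $c_\delta E_N/2$, and the last fraction is at least $K/L$. Hence $T(K,L)\le\delta+C_\delta L/K$ for every $\delta>0$.

In case (ii), the inner sum vanishes unless the $K$ gaps $x_{i+1}-x_i$ on one side of $j$ add up to at most $L$. Then at least half of these gaps are at most $2L/K$. By Markov's inequality,
$$T(K,L)\le4\limsup_l\mathbb P(x_{j+1}-x_j\le2L/K),$$
and (2) applies. ∎

**Proposition 3.6.** *Along an admissible sequence, every limit in law of the random measure $\mu_j$ is almost surely singular.*

*Proof.* **Step 1: the limiting operator.** Consider the random data
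$$(x_{j+k+1}-x_{j+k})_{k\in\mathbb Z},\qquad (Y_{j+k,\,j+k'})_{k,k'\in\mathbb Z},\qquad\mu_j,\qquad1/x_j,$$
where entries involving nonpositive indices are set to zero. We use the product topology, with the norm topology of $\ell^2(\mathbb Z)$ on each row of the matrix.

The gaps are tight, because $x_N-x_1\le N$. The rows are tight by the first limit in (5). By Lemma 3.3, $1/x_j\to0$ in probability. After passing to a subsequence and using Skorokhod's representation theorem, we may assume that the data converge almost surely to $(d_k)$, $X$, $\mu$ and $0$. In particular, the recentred matrices converge strongly to $X$, and $E_{j+k}/E_j\to1$ for each $k$.

Replacing $j$ by $j+1$ changes the law by $O(1/N)$, so $(d,X)$ is stationary. Also $\mathbb Ed_0\le1$ and $0\le X\le1$. Define $\bar x_0=0$ and $\bar x_{k+1}-\bar x_k=d_k$. Vanishing of minors passes to the limit, so $\big((\bar x_k-\bar x_{k'})X_{kk'}\big)$ has rank at most two. By the second limit in (5), almost surely $X_{kk'}=0$ whenever $k\ne k'$ and $\bar x_k=\bar x_{k'}$.

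On the event that all $d_k$ vanish, $X$ is therefore diagonal. The complementary event is shift invariant, and Theorem 5.1 applies after conditioning on it. In both cases the spectral measure of $X$ at the basis vector $\delta_0$ is singular.

**Step 2: this spectral measure is $\mu$.** Fix a convergent realization and $z\notin\mathbb R$. Write $E=E_j$ and $R=(H_1/E-z)^{-1}$. Give $Q$ the norm $\|f\|_+^2=a(f,\bar f)/E$, for which the functions $\hat\Psi_k=\sqrt{E/E_k}\,\Psi_k$ are an orthonormal basis.

For a finitely supported $c\in\ell^2(\mathbb Z)$, put
$$v=\sum_kc_k\hat\Psi_{j+k},\qquad \Lambda(f)=E^{-1}a_1(v,f)-(zv+\Psi_j,f).$$
Then
$$\Lambda(\hat\Psi_{j+n})=\sum_kY_{j+n,j+k}\,c_k-\frac{zE}{E_{j+n}}c_n-\delta_{n0}.$$
So the norm of $\Lambda$ on $(Q,\|\cdot\|_+)$ tends to $\|(X-z)c-\delta_0\|$. Moreover, for all $f\in L^2$,
$$(v-R\Psi_j,f)=\Lambda(Rf). \tag{6}$$

We cannot estimate (6) directly at $f=\Psi_j$, because $R\Psi_j$ may jump across the line $q_2=w_2$. Take instead $f=\chi(q_2)\Psi_j$, where $0\le\chi\le1$ vanishes near $w_2$, equals $1$ for $|q_2-w_2|\ge\tau/\sqrt E$, and satisfies $|\chi'|\le2\sqrt E/\tau$. Since
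$$\sup_{q_2}\int\Psi_j^2\,dq_1\le2\|\partial_2\Psi_j\|\le C\sqrt E,$$
we have $\|\Psi_j-f\|\le C\sqrt\tau$. Also $\|f\|_+\le C_\tau$.

The line $q_2=w_2$ cuts $\Omega$ into two product regions. The form $a_1$ contains no $q_2$ derivative, so $H_1$ is the direct sum of its Dirichlet realizations on these regions. On each region it commutes with the Dirichlet realization of $H$, which is a tensor sum. The function $f$ belongs to the direct sum of the two form domains. Therefore $Rf\in Q$ and $\|Rf\|_+\le\|f\|_+/|\operatorname{Im}z|$.

Since $(v,\Psi_j)=c_0$ and $\|v\|\to\|c\|$, equation (6) gives in the limit
$$\Big|c_0-\int\frac{d\mu(s)}{s-z}\Big|\le C_{\tau,z}\|(X-z)c-\delta_0\|+C_z(1+\|c\|)\sqrt\tau .$$
Let $c\to(X-z)^{-1}\delta_0$, and then $\tau\to0$. The two measures have the same Stieltjes transform, so they coincide. ∎

*Proof of Theorem 2.2.* Fix $\varepsilon$. The $(\varepsilon,m)$-concentrated measures form weakly open sets $O_m$. These increase with $m$, and their union contains every singular measure. We claim that along every admissible sequence
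$$\lim_{m\to\infty}\liminf_lF_{N_l}(t_l;\varepsilon,m)=1. \tag{7}$$
Otherwise a diagonal subsequence would have a limit law with $\sup_m\mathbb P(\mu\in O_m)<1$, contradicting Proposition 3.6.

Part 3 is (7) in case (ii). By Lemma 3.4 and Fatou's lemma, $\liminf_N\Pi_N(t)<\infty$ for almost every $t$, which gives part 2.

For part 1, use Lemma 3.4 to choose $M$ such that $\{t\in J:\Pi_N(t)>M\}$ has measure $<\varepsilon$ for every $N$. Exclude this set and the non-regular $t$. If no $m$ worked, there would be $N_l\ge l$ and non-excluded $t_l$ with $F_{N_l}(t_l;\varepsilon,l)\le1-\varepsilon$. This sequence is admissible and violates (7). ∎

### 3.4 Wavefunctions structure in configuration and momentum space

We use the standard calculus of semiclassical measures [19, Ch. 4–5].

For the billiard ($I_i$ bounded, $V_i=0$), put $\hbar=E_j^{-1/2}$ and $U=\Psi_j$. Then $H_i/E_j$ has symbol $e_i=\xi_i^2/2$.

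For harmonic potentials, put $\hbar=1/E_j$ and $U(y)=\sqrt{E_j}\,\Psi_j(w+\sqrt{E_j}\,y)$. The domain becomes $\{y_1>0\text{ or }y_2>0\}$, and
$$H_i/E_j=-\tfrac12\hbar^2\partial_{y_i}^2+\tfrac12(y_i+\sqrt\hbar\,w_i)^2$$
has principal symbol $e_i=(\xi_i^2+y_i^2)/2$.

**Lemma 3.7.** *In either model, suppose that a subsequence of the $U$ has a semiclassical measure $\nu$ of mass one over the open domain. Then along this subsequence $\mu_j$ converges to the law of $e_1$ under $\nu$.*

*Proof.* Let $b$ be a compactly supported symbol over the open domain, quantized with a kernel compactly supported there. Then
$$(H_1/E_j-z)\operatorname{Op}\big(b/(e_1-z)\big)=\operatorname{Op}(b)+o(1)$$
in operator norm. Hence
$$\big\langle(H_1/E_j-z)^{-1}\operatorname{Op}(b)U,U\big\rangle\to\int\frac{b}{e_1-z}\,d\nu .$$
Also $\|(1-\operatorname{Op}(b))U\|^2\to\int|1-b|^2d\nu$. Let $b$ increase to $1$. ∎

**Lemma 3.8.** *For harmonic potentials, if $\rho_j\to\rho_*$ along a subsequence, then $\mu_j$ converges along it to Lebesgue measure on $[0,1]$.*

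*Proof.* Extend $U$ by zero, and let $\nu$ be any semiclassical measure of the subsequence. Since $\|yU\|+\|\hbar\nabla U\|$ is bounded, $\nu$ is a probability measure with $y$-marginal $\rho_*$. It has no mass over the axes, so it is carried by $\{e=1\}$, where $e=e_1+te_2$.

Let $r_i$ change the sign of $(y_i,\xi_i)$, and let $\bar\nu$ be the average of $\nu$ over the group generated by $r_1$ and $r_2$. These reflections commute with the flow of $e$. We claim that
$$\int\{e,b\}\,d\bar\nu=0\qquad\text{for all }b\in C_c^\infty(\mathbb R^4). \tag{8}$$

In $\{y_2<0\}$, the odd extension of $U$ in $y_1$ solves the eigenvalue equation with $y_1w_1$ replaced by $|y_1|w_1$. Its semiclassical measure there is $\nu+r_1\nu$, since there is no mass over the axis. The potential differs from $(y_1^2+ty_2^2)/2$ by a constant plus $\sqrt\hbar$ times a fixed Lipschitz function. By Schur's test, this difference has commutator $O(\hbar^{3/2})$ with $\operatorname{Op}(b)$. The usual commutator argument thus gives (8) for $\nu+r_1\nu$ and $b$ supported over $\{y_2<0\}$.

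Over $\{y_2>0\}$, the same identity holds for $\nu$ itself, and hence for $r_1\nu$. So (8) holds for $\bar\nu$ over $\{y_2\ne0\}$, and by symmetry over $\{y_1\neq0\}$. Cutting out a $\delta$-neighbourhood of $y=0$ costs $O(\delta^{-1})\,\bar\nu(|y|<2\delta)=O(\delta)$. This proves (8).

By (8), the $(y_1,\xi_1)$-marginal of $\bar\nu$ is rotation invariant. Hence
$$\int(y_1^2/2)^n\,d\bar\nu=\binom{2n}{n}4^{-n}\int e_1^n\,d\nu\qquad(n\ge0).$$
The Liouville measure of the smooth oscillator on $\{e=1\}$ satisfies the same identity. It also has the same $y$-marginal as $\bar\nu$, namely the uniform measure on the ellipse. So $e_1$ has the same moments under $\nu$ as under Liouville measure, where it is uniform on $[0,1]$. Apply Lemma 3.7. ∎

*Proof of Theorems 2.3 and 2.4.* Fix $\varepsilon<1/2$. For almost every $t$, Theorem 2.2 gives $m$ such that the $(\varepsilon,m)$-concentrated indices have upper density $>1-\varepsilon$. Under (2), it gives lower density $>1-\varepsilon$. Every limit of $\mu_j$ along these indices gives mass $\ge1-\varepsilon$ to at most $m$ closed intervals of total length $\le\varepsilon$.

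Such a limit is not Lebesgue measure. By Lemma 3.8, no subsequence of these indices has $\rho_j\to\rho_*$. Removing finitely many indices gives Theorem 2.3.

For the billiard, $2H(t)$ is unitarily equivalent to the Dirichlet Laplacian of the stretched table, and $e_1=\cos^2\theta$, where $\theta$ is the direction of motion. By [4], we may remove a set of density zero so that no mass reaches the boundary. Lemma 3.7 then applies. The preimage of the intervals under $\cos^2\theta$ consists of at most $4m$ arcs of total length $O(\sqrt\varepsilon)$. Starting from a smaller $\varepsilon$ gives Theorem 2.4. ∎

### 3.5 A resonant exception

Exceptional values of $t$ do occur in Theorem 2.2. Take harmonic potentials, $w=0$ and $t=1$. The odd–odd products of [9] give $n$ orthogonal eigenfunctions of energy $2n+1$, on which $H_1=2k-\frac12$ for $k=1,\dots,n$.

Mix them by the orthogonal matrix $\big(\sqrt{2/(n+1)}\,\sin\frac{\pi kk'}{n+1}\big)$. Each resulting $\mu_j$ gives mass at most $2\varepsilon+2m/(n+1)$ to any $m$ intervals of total length $\varepsilon$. These wavefunctions have density $1/3$, so (1) fails for this basis when $\varepsilon<1/3$.

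## 4 Summary and discussion

Concentration of the wavefunctions of the step oscillator requires neither symmetry nor product eigenfunctions. It follows from the fact that a single concave corner breaks the conservation of $H_1$ by a term of rank two. For every step position and almost every $t$, the fraction of concentrated wavefunctions comes arbitrarily close to one. For harmonic potentials this is visible in configuration space, in contrast with rational billiards. For L-shaped billiards it is visible in momentum space.

The results have the following limits.

- The limiting distributions are shown to be singular, but not to be point masses. The single-level-set form of the conjecture in [9] remains open.
- Without (2), the statement for a fixed $t$ concerns upper density, and no particular value such as $t=\sqrt2$ is shown to be non-exceptional.
- The proof gives no bound for $m$ in terms of $\varepsilon$.
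- The Appendix uses rank two in an essential way, so polygons with several concave corners are not covered.

## 5 Appendix

**Theorem 5.1.** *Let $(d_k)_{k\in\mathbb Z}$ and $X=(X_{kl})_{k,l\in\mathbb Z}$ be random and jointly stationary under the index shift. Assume that $d_k\ge0$, that $\mathbb Ed_0<\infty$, and that $X$ is real symmetric with $0\le X\le1$. Put $x_0=0$ and $x_{k+1}-x_k=d_k$. Suppose that, almost surely, not all $d_k$ vanish and*
$$\operatorname{rank}\big((x_k-x_l)X_{kl}\big)\le2. \tag{9}$$
*Then the spectral measure of $X$ at $\delta_0$ is almost surely singular.*

By Birkhoff's theorem, $x_k/k$ converges as $k\to\pm\infty$ to the conditional expectation of $d_0$ on the invariant σ-algebra. Where this limit is zero, all $d_k$ vanish almost surely. So the limit is almost surely positive, and $\sum_k(1+x_k^2)^{-1}<\infty$.

Let $G(z)=(X-z)^{-1}$, a complex symmetric matrix, and let $g_{kl}=G_{kl}(\lambda+i0)$. We use three classical facts about the Stieltjes transform of a finite positive measure [20]:

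- It has finite boundary values almost everywhere.
- Their imaginary part is $\pi$ times the density of the absolutely continuous part.
- Their modulus exceeds $s$ on a set of measure at most $C/s$ times the total mass.

**Lemma 5.2.** *Almost surely, for almost every $\lambda$ and all indices,*
$$(\operatorname{Im}g_{jk})^2=\operatorname{Im}g_{jj}\operatorname{Im}g_{kk}, \tag{10}$$
$$(x_j-x_k)g_{jk}\operatorname{Im}g_{ln}+(x_k-x_l)g_{kl}\operatorname{Im}g_{jn}+(x_l-x_j)g_{lj}\operatorname{Im}g_{kn}=0. \tag{11}$$

*Proof.* Put $D_{jk}=(x_j-x_k)G_{jk}(z)$. For finite sections of $X$, the identity $[x,G]=-G[x,X]G$ and (9) show that $D$ has rank at most two. The resolvents of the sections converge strongly, so the same holds for $X$. Since $D$ is antisymmetric, it satisfies the Plücker relation
$$D_{jk}D_{ln}+D_{kl}D_{jn}+D_{lj}D_{kn}=0. \tag{12}$$

Fix $\lambda$ at which all boundary values are finite, and let $z=\lambda+i\eta$ with $\eta\downarrow0$. The vectors $\psi_j=\sqrt\eta\,G(z)\delta_j$ satisfy $\langle\psi_j,\psi_k\rangle=\operatorname{Im}G_{jk}(z)$. They are bounded and their entries tend to zero, so they tend weakly to zero.

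The diagonal operator $B$ with entries $b_n=(x_n-i)^{-1}$ is compact, so $B\psi_j\to0$ in norm. Define $f_j(n)=-\sqrt\eta\,D_{jn}b_n$. Then $f_j=\psi_j-(x_j-i)B\psi_j$, and therefore
$$\langle f_j,f_k\rangle\to\operatorname{Im}g_{jk}.$$
By (12), $D_{jk}f_l+D_{kl}f_j+D_{lj}f_k=0$. Taking the inner product with $f_n$ and letting $\eta\to0$ gives (11).

Relation (12) also gives
$$f_j(l)f_k(n)-f_j(n)f_k(l)=\eta D_{jk}G_{ln}\,(b_n-b_l).$$
Sum the squared moduli over $l$ and $n$, using $\eta\sum_l|G_{ln}|^2=\operatorname{Im}G_{nn}$. This yields
$$\|f_j\|^2\|f_k\|^2-|\langle f_j,f_k\rangle|^2\le2|D_{jk}|^2\sum_n|b_n|^2\,\eta\operatorname{Im}G_{nn}(z).$$
Each factor $\eta\operatorname{Im}G_{nn}$ is at most $1$ and tends to zero. Dominated convergence gives (10). ∎

From now on $\lambda$ is uniform on $[0,1]$ and independent of $(d,X)$.

**Lemma 5.3.** *Let $n_M,p_M\to\infty$. Let $G^M(z)$ be the $3\times3$ block of $G(z)$ at the sites $-n_M,0,p_M$, relabelled $1,2,3$. The random matrices $G^M(\lambda+i0)$ are tight. Every limit in law $g$ satisfies, almost surely and simultaneously for all real $s_{ab}$,*
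$$\mathbb E\Big[\exp\Big(i\sum_{a<b}s_{ab}g_{ab}\Big)\ \Big|\ \operatorname{diag}g\Big]=1. \tag{13}$$

*Proof.* Tightness follows from polarization and the weak-type bound above.

Let $S$ be a real positive semidefinite $3\times3$ matrix. On complex symmetric matrices $A$ with $\operatorname{Im}A\ge0$, define
$$\Phi(A)=e^{i\operatorname{tr}(SA)}-e^{i\operatorname{tr}(S\operatorname{diag}A)},$$
so that $|\Phi|\le2$. Then $\Phi(G^M(z))$ is bounded and holomorphic in the upper half-plane. By stationarity and $\sum_k|G_{0k}(z)|^2<\infty$, the off-diagonal entries of $G^M(z)$ tend to zero in probability. Hence $\mathbb E|\Phi(G^M(z))|\to0$ for each fixed $z$.

Let $\varphi$ be a bounded Lipschitz function, and put
$$h_\tau(\lambda)=\mathbf 1_{[0,1]}(\lambda)\,\varphi\big(\operatorname{diag}G^M(\lambda+i\tau)\big),\qquad\tau\ge0 .$$
With $P_\eta$ the Poisson kernel, the Poisson formula gives
$$\Big|\int\Phi(G^M(\lambda+i0))\,h_0\,d\lambda\Big|\le2\|h_0-h_\tau\|_1+2\|h_\tau-P_\eta*h_\tau\|_1+\|\varphi\|_\infty\int_0^1|\Phi(G^M(\lambda+i\eta))|\,d\lambda .$$

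Take expectations of the three terms on the right.

- The first tends to zero as $\tau\to0$, uniformly in $M$, since each diagonal entry has the law of $G_{00}$.
- For fixed $\tau>0$, the functions $h_\tau$ have uniformly bounded variation and support. So the second tends to zero as $\eta\to0$, uniformly in $M$.
- For fixed $\eta$, the third tends to zero as $M\to\infty$.

It follows that $\mathbb E[\Phi(g)\varphi(\operatorname{diag}g)]=0$, that is, $\mathbb E[\Phi(g)\mid\operatorname{diag}g]=0$. Using rational $S$ and continuity, this holds for all $S\geq0$ under almost every conditional law. Divide by $e^{i\operatorname{tr}(S\operatorname{diag}g)}$. The off-diagonal entries of $S$ can be prescribed freely by taking its diagonal large, which gives (13). ∎

*Proof of Theorem 5.1.* Suppose the theorem fails. Then for some $\delta>0$ the events $A_k=\{\operatorname{Im}G_{kk}(\lambda+i0)\ge\delta\}$ have a common probability $\beta>0$.

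Let $\mathcal I$ be the invariant σ-algebra of the shift, which leaves $\lambda$ fixed. The mean ergodic theorem gives
$$M^{-2}\sum_{M<n,p\le2M}\mathbb P(A_{-n}\cap A_0\cap A_p)\to\mathbb E\big[\mathbb P(A_0\mid\mathcal I)^3\big]\ge\beta^3 .$$
Choose $n_M,p_M\in(M,2M]$ for which this probability is at least $\beta^3/2$. Pass to a subsequence along which $n_M/(n_M+p_M)\to\alpha\in[\frac13,\frac23]$ and $G^M(\lambda+i0)\to g$ in law.

By (10), the positive semidefinite matrix $\operatorname{Im}g$ has rank at most one. Since $x_k/k$ has a positive limit, dividing (11) by $x_{p_M}-x_{-n_M}$ gives
$$g_{13}\operatorname{Im}g_{22}=\alpha\,g_{12}\operatorname{Im}g_{23}+(1-\alpha)\,g_{23}\operatorname{Im}g_{12}. \tag{14}$$

With probability at least $\beta^3/2$, all three numbers $\operatorname{Im}g_{aa}$ are at least $\delta$. Fix such a value of $\operatorname{diag}g$ whose conditional law satisfies (13), (14) and the rank condition. All expectations below refer to this law.

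Because $\operatorname{Im}g$ has rank one, we can write
$$\hat g_{ab}:=\frac{g_{ab}}{\sqrt{\operatorname{Im}g_{aa}\operatorname{Im}g_{bb}}}=\sigma_a\sigma_b(\kappa_{ab}+i),$$
with random signs $\sigma_a$ and real random variables $\kappa_{ab}$. Equation (14) becomes
$$\kappa_{13}=\alpha\kappa_{12}+(1-\alpha)\kappa_{23}. \tag{15}$$

By (13), $\mathbb E\cos(s\hat g_{ab})=1$ for all real $s$. The cosine is even, so the signs drop out:
$$\cosh s\ \mathbb E\cos(s\kappa_{ab})-i\sinh s\ \mathbb E\sin(s\kappa_{ab})=1 .$$
Thus each $\kappa_{ab}$ has characteristic function $1/\cosh s$. In particular, all its moments are finite, the odd ones vanish, and the second equals $1$.

Taking second moments in (15) gives
$$1=1-\alpha(1-\alpha)\,\mathbb E(\kappa_{12}-\kappa_{23})^2 .$$
Hence $\kappa_{12}=\kappa_{23}=\kappa_{13}=:\kappa$ almost surely, and
$$\mathbb E[\hat g_{12}\hat g_{23}\hat g_{13}]=\mathbb E(\kappa+i)^3=3i-i=2i .$$

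On the other hand, we may differentiate (13) at $s=0$ once in each of $s_{12},s_{23},s_{13}$, since the imaginary parts are bounded and the real parts have all moments. This gives $\mathbb E[\hat g_{12}\hat g_{23}\hat g_{13}]=0$, a contradiction. ∎
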